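\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmz}{Theorem 0}

\newcounter{rmkctr}
\newcommand{\rmk}{\refstepcounter{rmkctr}\smallskip\noindent{\bf\thermkctr. }}

\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\ddt}[1]{\frac{\mathrm{d}{#1}}{\mathrm{d}t}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}\boldsymbol{x}}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\wb}{\boldsymbol{\omega}}
\newcommand{\eb}{\boldsymbol{e}_3}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\kt}{\tilde{\boldsymbol{k}}}
\newcommand{\gb}{\nabla}
\newcommand{\sgb}{\nabla^\perp}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\PP}{\mathsf{P}}
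\newcommand{\Pz}{\mathsf{P}^{0}}
\newcommand{\Pe}{\mathsf{P}^{\eps}}
\newcommand{\Pzl}{\mathsf{P}^{0<}}
\newcommand{\Pel}{\mathsf{P}^{\eps<}}
\newcommand{\FD}{\mathsf{D}}
\newcommand{\Rm}{\mathcal{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Short Proof of Slow Manifold Stability]%
{A Short Proof of the Stability of the Slow Manifold\\ in the Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Slow manifold, primitive equations, potential vorticity, modified energy}
\subjclass[2020]{Primary: 35B40, 37L25, 76U60}

\begin{abstract}
Temam and Wirosoetisno showed that, at small Rossby number $\eps$ and under
steady Gevrey forcing, solutions of the viscous primitive equations of the
ocean eventually lie within $O(\exp(-\sigma/\eps^{1/4}))$ of a
finite-dimensional slow manifold.
We give a short proof, starting from the same regularity theory.
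An identity for the potential vorticity replaces the analysis of near
resonances, and one contraction in a space of polynomials replaces the
iteration on shrinking complex domains.
The argument also improves the exponent $1/4$ to $1/3$.
For time-dependent forcing, it improves the bound on the ageostrophic
component from $O(\sqrt\eps)$ to the optimal $O(\eps)$.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{s:intro}

A rapidly rotating, strongly stratified fluid supports slow vortical motion
and fast inertia--gravity waves.
At large scales the ocean and the atmosphere are dominated by the former,
and stay near {\em geostrophic balance}.
A finer description expresses the small ageostrophic part of the flow as a
function of the geostrophic part.
The graph of such a function is called a {\em slow manifold\/}
\cite{leith,lorenz}.
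Since vortical motion emits exponentially weak waves \cite{vy}, one expects
it to be invariant only up to an exponentially small error.

For the forced viscous primitive equations in a periodic box, this picture
was justified by Temam and Wirosoetisno \cite{tw10}; see also their review
\cite{tw11}.
They showed that the fast component of a solution is eventually
$O(\sqrt\eps)$, where $\eps$ is the Rossby number.
Their main theorem states that, for steady Gevrey forcing, the fast
component is eventually a function of the slow one up to an error
$O(\exp(-\sigma/\eps^{1/4}))$.
The purpose of this article is to give a simpler proof of both results,
which are contained in Theorems \ref{t:o1} and~\ref{t:ho} below.

The proof in \cite{tw10}, which is the only one we know of, has to overcome
two difficulties.
The first is that the slow flow can feed energy to the waves at a rate that
viscosity does not dominate.
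In \cite{tw10} this transfer is expanded in normal modes, the interaction
coefficients are compared case by case with the frequency mismatch, and the
resulting oscillatory sums are integrated by parts in time.
The analogous coefficients for the Boussinesq equations are studied in
\cite{cs}.
We show instead, by a few lines of vector calculus, that the transfer is the
derivative along the linear flow of an explicit cubic integral
(Lemma~\ref{t:pv}).
Adding $\eps$ times this integral to the energy cancels the transfer exactly.
One stability estimate (Lemma~\ref{t:stab}) then serves for both theorems.

The cubic integral comes from the quadratic part of Ertel's potential
vorticity \cite{ertel}.
The link between potential vorticity and the absence of {\em exact\/}
fast--fast--slow resonances is classical \cite{bartello,em,warn}.
So is the use of cubic corrections to an energy, which is a variant of the
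normal form method \cite{hitw,shatah}.
Our observation is that Ertel's invariant supplies the correction in closed
form, so that {\em near\/} resonances need no discussion.

The second difficulty is to construct the manifold.
We keep the idea, due to Matthies \cite{matthies} and used in
\cite{tw07,tw10}, of truncating at an $\eps$-dependent wavenumber and
discarding the high modes by Gevrey regularity.
The truncated problem is usually treated by a long finite iteration in the
manner of Neishtadt \cite{neishtadt}, controlled by Cauchy estimates on
shrinking complex domains (see also \cite{kw}).
We truncate the invariance equation a second time, in polynomial degree.
Differentiation has norm $O(n)$ on polynomials of degree $n$, so the
truncated equation can be solved by the contraction principle, and the
discarded terms are $O(\ex^{-n})$ on a smaller ball (Lemma~\ref{t:sm}).
Polynomial graphs of optimally chosen degree were used earlier by Iooss and
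Lombardi \cite{il} to obtain almost invariant manifolds near an equilibrium.

Apart from textbook facts, we use without proof only the regularity theory
that is also quoted in \cite{tw10} (Theorem~0 below).
We keep the decaying transient in all estimates.
This makes explicit that the time needed to reach exponential accuracy
depends on $\eps$, as it must (Remark~\ref{r:time}).

\medskip
Section~\ref{s:ope} sets up the equations.
Section~\ref{s:nm} introduces the fast and slow variables and proves the
identity and the stability estimate.
Geostrophic balance is treated in Section~\ref{s:o1}.
The exponential estimate is proved in Section~\ref{s:ho}, which does not
depend on Section~\ref{s:o1}.

%======================================================================
\section{The Primitive Equations}\label{s:ope}

Our setting is that of \cite{tw10}, whose notation we largely retain.

\subsection{Setup}

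On the periodic box $\Dom=[0,L_1]\times[0,L_2]\times[-L_3/2,L_3/2]$,
consider
\begin{equation}\label{q:ope}\begin{aligned}
   &\dy_t\vb+\eps^{-1}(\vb^\perp+\gb_2p)+\ub\cdot\gb\vb=\mu\Delta\vb+f_{\vb},\\
   &\dy_t\rho-\eps^{-1}u^3+\ub\cdot\gb\rho=\mu\Delta\rho+f_\rho,\\
   &\gb\cdot\ub=0,\qquad \dy_zp=-\rho.
\end{aligned}\end{equation}
The velocity is $\ub=(u^1,u^2,u^3)$, its horizontal part is $\vb=(u^1,u^2)$,
and $\vb^\perp=(-u^2,u^1)$.
We put $\gb_2=(\dy_x,\dy_y)$ and $\sgb=(-\dy_y,\dy_x)$, and give horizontal
vectors a zero third component when needed.
All fields have zero mean.
The fields $\vb$, $p$, $f_{\vb}$ are even in $z$, and $u^3$, $\rho$, $f_\rho$
are odd.
Hence
\begin{equation}\label{q:u3}
   u^3=-\int_0^z\gb_2\cdot\vb\,\mathrm{d}z'
   \qquad\text{and}\qquad \gb_2\cdot\langle\vb\rangle=0,
\end{equation}
where $\langle\cdot\rangle$ is the vertical average.

Let $H$ be the space of real, square-integrable $W=(\vb,\rho)$ with zero
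mean, these parities, and $\gb_2\cdot\langle\vb\rangle=0$.
Its $L^2$ inner product is $(\cdot,\cdot)$.
The Sobolev and Gevrey subspaces $H^s$ and $G^\sigma$ have the norms
\[
   |W|_s:=|(-\Delta)^{s/2}W|_{L^2}
   \qquad\text{and}\qquad
   |W|_{G^\sigma}:=|\ex^{\sigma(-\Delta)^{1/2}}W|_{L^2}.
\]
If $\lambda$ is the least positive eigenvalue of $-\Delta$, then
$\lambda|W|_0^2\le|W|_1^2$.
We set $\nu:=\mu\lambda/3$.

Throughout, $c$ denotes a constant that depends only on $\Dom$.
The letter $K$ denotes a continuous increasing function of a bound $M$
specified in context, and may also depend on $\mu$ and $\Dom$.
Both may change from line to line, and neither depends on $\eps$.

\subsection{Canonical form and regularity results}

The average pressure $\langle p\rangle$ is eliminated by the orthogonal
projection
$\Pi(\vb,\rho):=(\vb-\gb_2\Delta^{-1}\gb_2\cdot\langle\vb\rangle,\rho)$,
which commutes with $\Delta$.
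Applying it to \eqref{q:ope} gives
\begin{equation}\label{q:dW}
   \dy_tW+\eps^{-1}LW=F(W):=f-AW-B(W,W),
\end{equation}
where $f=\Pi(f_{\vb},f_\rho)$, $A=-\mu\Delta$,
\[
   LW=\Pi(\vb^\perp+\gb_2p,\,-u^3)
   \qquad\text{and}\qquad
   B(W,\hat W)=\Pi(\ub\cdot\gb\hat W).
\]
Here $\ub$ is obtained from $W$ by \eqref{q:u3}, and $p$ is any solution of
$\dy_zp=-\rho$.
Since $\gb\cdot\ub=0$,
\begin{equation}\label{q:skew}
   (\tilde W,B(W,\hat W))=-(\hat W,B(W,\tilde W)).
\end{equation}

By \eqref{q:u3}, $|\ub|_s\le c\,|W|_{s+1}$.
H\"older's inequality, the embeddings $H^1\subset L^4$ and
$H^2\subset L^\infty$, and the product estimate in $H^2$ therefore give
\begin{align}
   &|B(W,\hat W)|_0\le c_0\,|W|_s|\hat W|_{4-s}\qquad(s=1,2,3),\label{q:B0}\\
   &|B(W,\hat W)|_2\le c_0\,|W|_3|\hat W|_3,\label{q:B2}
\end{align}
with $c_0=c_0(\Dom)$.
In particular, if $|f|_0$, $|W|_2$ and $|\hat W|_2$ are at most $M$, then
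\begin{equation}\label{q:lip}
   |F(W)|_0\le K
   \qquad\text{and}\qquad
   |F(W)-F(\hat W)|_0\le K\,|W-\hat W|_2.
\end{equation}

The regularity theory that we need is the following.

\begin{thmz}
For $W_0\in H^1$ and $f\in L^\infty(\Real_+;H)$, equation \eqref{q:dW} has a
global solution $W(t)\in H^1$ with $W(0)=W_0$.
If $f\in L^\infty(\Real_+;H^2)$, then
\begin{equation}\label{q:H3}
   |W(t)|_3\le K_3(|f|_{L^\infty H^2})
   \qquad\text{for }t\ge T_3(|W_0|_1,|f|_{L^\infty H^2}).
\end{equation}
If $\dy_tf=0$ and $\gb f\in G^\sigma$ with $\sigma>0$, then
\begin{equation}\label{q:gev}
   |\Delta W(t)|_{G^\sigma}\le M_\sigma(|\gb f|_{G^\sigma})
   \qquad\text{for }t\ge T_\sigma(|W_0|_1,|\gb f|_{G^\sigma}).
\end{equation}
The functions $K_3$ and $M_\sigma$ are continuous and increasing.
\end{thmz}

\noindent
We quote this from \cite[Theorem~0]{tw10}, where it is assembled from the
global results of \cite{ct,ju,kobelkov,petcu} and the Gevrey estimates of
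\cite{pw}.
That the bounds and times do not depend on $\eps$ is part of the statement
there.
We take this over as it stands and have not rederived it from the original
papers.
Our arguments apply to any solution that obeys \eqref{q:H3} or
\eqref{q:gev}, respectively.

%======================================================================
\section{Normal Modes}\label{s:nm}

In this section we split $W$ along the kernel and the range of $L$, and prove
the two lemmas that both theorems use.

\subsection{Fast and slow variables}

The linearised potential vorticity of $W$ is
\[
   q(W):=\sgb\cdot\vb-\dy_z\rho.
\]
Its Fourier coefficients are $q_\kb=-\im\,\kt\cdot W_\kb$, where
$\kt:=(k_2,-k_1,k_3)$.
When $k_3\ne0$ we have $u^3_\kb=-(k_1u^1_\kb+k_2u^2_\kb)/k_3$ and
$p_\kb=\im\rho_\kb/k_3$, so that
\begin{equation}\label{q:Lk}
   (LW)_\kb=k_3^{-1}\,\kt\times W_\kb.
\end{equation}
When $k_3=0$, the constraints defining $H$ make $W_\kb$ parallel to $\kt$,
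and $(LW)_\kb=0$ because $\langle\vb\rangle^\perp$ is a horizontal gradient.
Thus $L$ is antisymmetric.

Let $\Pz$ project each $W_\kb$ orthogonally onto the direction $\kt$, and let
$\Pe:=1-\Pz$.
These projections are orthogonal in every $H^s$, and we call fields in their
ranges {\em slow\/} and {\em fast}, respectively.
Slow fields are those of the form
\begin{equation}\label{q:slow}
   X=(\sgb\psi,-\dy_z\psi),
\end{equation}
and fast fields are those with $q=0$.
By \eqref{q:Lk}, $L$ vanishes on slow fields.
On the plane orthogonal to $\kt$ it is a quarter turn multiplied by
$|\kb|/|k_3|\ge1$.
It is therefore invertible on fast fields $Z$, with
\begin{equation}\label{q:Linv}
   |L^{-1}Z|_s\le|Z|_s.
\end{equation}
For $W^0:=\Pz W$ and $W^\eps:=\Pe W$, equation \eqref{q:dW} reads
\begin{equation}\label{q:split}
   \dy_tW^0=\Pz F(W),
   \qquad
   \dy_tW^\eps+\eps^{-1}LW^\eps=\Pe F(W).
\end{equation}

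\subsection{Fast--fast--slow interactions}

For $Z=(\vb,\rho)$, let
\[
   \wb:=\gb\times\vb=(-\dy_zu^2,\;\dy_zu^1,\;\sgb\cdot\vb).
\]
Ertel's potential vorticity for \eqref{q:ope} is
$q-\eps\,\wb\cdot\gb\rho$.
We polarise its quadratic part and test it against the streamfunction $\psi$
of a slow field \eqref{q:slow}.
This gives the trilinear form
\begin{equation}\label{q:N}
   N(X;Z,\hat Z):=\int_\Dom(\hat\rho\,\wb+\rho\,\hat\wb)\cdot\gb\psi\dx,
\end{equation}
which is symmetric in $Z$ and $\hat Z$.
After an integration by parts, the second term is
$\int\hat\vb\cdot(\gb\rho\times\gb\psi)\dx$.
As $|\gb\psi|=|X|$ pointwise, we get
$|N|\le c\int|X|\,|\gb Z|\,|\hat Z|\dx$, and hence
\begin{equation}\label{q:Nbd}
   |N(X;Z,\hat Z)|\le
   c\,\min\bigl\{|X|_2|Z|_1|\hat Z|_0,\;|X|_0|Z|_2|\hat Z|_1\bigr\}.
\end{equation}

\begin{lemma}\label{t:pv}
If $X\in H^2$ is slow and $Z\in H^2$ is fast, then
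\begin{equation}\label{q:pv}
   (Z,B(Z,X))=-N(X;Z,LZ).
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $X$ and $Z=(\vb,\rho)$ are smooth.
The product rule and $\gb\cdot\ub=0$ give
\[\begin{aligned}
   \sgb\cdot(\ub\cdot\gb\vb)&=\ub\cdot\gb(\sgb\cdot\vb)-\wb\cdot\gb u^3,\\
   \dy_z(\ub\cdot\gb\rho)&=\ub\cdot\gb\dy_z\rho+\dy_z\ub\cdot\gb\rho.
\end{aligned}\]
Since $q(Z)=0$ and $\Pi$ does not affect $q$, subtraction yields
\[
   q(B(Z,Z))=-\wb\cdot\gb u^3-\dy_z\ub\cdot\gb\rho.
\]
Now put $\hat Z=LZ$, so that $\hat\rho=-u^3$.
With $\eb=(0,0,1)$ we have $\gb_2p=\gb p+\rho\,\eb$, and so
\[
   \hat\wb=\gb\times(\vb^\perp+\rho\,\eb)=-\dy_z\ub+\gb\rho\times\eb.
\]
The last term is orthogonal to $\gb\rho$. Therefore
\[
   q(B(Z,Z))=\wb\cdot\gb\hat\rho+\hat\wb\cdot\gb\rho
   =\gb\cdot(\hat\rho\,\wb+\rho\,\hat\wb).
\]
By \eqref{q:skew}, \eqref{q:slow} and two integrations by parts,
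\[
   (Z,B(Z,X))=-(X,B(Z,Z))=\int_\Dom\psi\,q(B(Z,Z))\dx=-N(X;Z,\hat Z).\qedhere
\]
\end{proof}

\subsection{The stability estimate}

In the next lemma, $Z$ is the deviation of $W^\eps$ from a proposed
approximation $W^\eps-Z$, and $r$ is the error that the approximation makes
in the fast equation.

\begin{lemma}\label{t:stab}
For each $M\ge1$ there exist $\theta(M)>0$ and $K(M)$ with the following
property.
Let $\eps\le1$, let $W$ solve \eqref{q:dW}, and let $\PP$ be an orthogonal
projection in $H$.
Let $Z=\PP Z$ be a fast field, Lipschitz from $[T,\infty)$ to $H$.
Suppose that, for almost every $t\ge T$, the norms $|f|_0$, $|W|_2$ and
$|Z|_2$ are at most $M$, and that
\begin{align}
   &\dy_tZ+\eps^{-1}LZ=\PP\,[F(W)-F(W-Z)]+r,\label{q:dZ}\\
   &\bigl(\eps+|W^\eps-Z|_2\bigr)|Z|_2+|r|_0\le\theta\,|Z|_1+\delta\label{q:hyp}
\end{align}
with a constant $\delta\ge0$.
Then
\[
   |Z(t)|_0\le K\bigl(\delta+\ex^{-\nu(t-T)}\bigr)\qquad\text{for }t\ge T.
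\]
\end{lemma}

\begin{proof}
Put $Y:=W^\eps-Z$, and let $S$ be the right-hand side of \eqref{q:dZ}.
Since
\[
   F(W)-F(W-Z)=-AZ-B(W,Z)-B(Z,W^0+Y),
\]
\eqref{q:skew} and Lemma~\ref{t:pv} give
\begin{equation}\label{q:ZS}
   (Z,S)=-\mu|Z|_1^2+N(W^0;Z,LZ)+(Z,r-B(Z,Y)).
\end{equation}
Define the modified energy
\[
   E:=|Z|_0^2+\eps\,N(W^0;Z,Z).
\]
Both $W^0$ and $Z$ are bounded in $H^2$ and Lipschitz in $H$.
So $E$ is Lipschitz by \eqref{q:Nbd}, and the product rule applies almost
everywhere.
Using $\dy_tZ=S-\eps^{-1}LZ$ and $(Z,LZ)=0$, we find
\[
   \frac12\ddt{E}=(Z,S)-N(W^0;Z,LZ)+\eps\,N(W^0;Z,S)+\frac\eps2\,N(\dy_tW^0;Z,Z).
\]
When \eqref{q:ZS} is inserted, the two terms containing $LZ$ cancel.
By \eqref{q:lip} and \eqref{q:split}, we have $|S|_0\le K|Z|_2+|r|_0$ and
$|\dy_tW^0|_0\le K$.
We bound $B(Z,Y)$ by \eqref{q:B0} with $s=2$, and the two remaining values of
$N$ by the first and second bounds in \eqref{q:Nbd}, respectively.
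This gives
\begin{equation}\label{q:dE}\begin{aligned}
   \frac12\ddt{E}+\mu|Z|_1^2
   &\le K'|Z|_1\bigl[(\eps+|Y|_2)|Z|_2+|r|_0\bigr]\\
   &\le K'|Z|_1\bigl(\theta|Z|_1+\delta\bigr),
\end{aligned}\end{equation}
where $K'=K'(M)$ does not depend on $\theta$.

Next we compare $E$ with $|Z|_0^2$.
By interpolation and \eqref{q:hyp},
\[
   \eps|Z|_1^2\le\eps|Z|_2|Z|_0\le(\theta|Z|_1+\delta)|Z|_0
   \le(\theta|Z|_0+c\,\delta)|Z|_1.
\]
Hence, by \eqref{q:Nbd} and after enlarging $K'$,
\begin{equation}\label{q:EZ}
   \bigl|E-|Z|_0^2\bigr|\le cM\eps\,|Z|_1|Z|_0
   \le K'|Z|_0\bigl(\theta|Z|_0+\delta\bigr).
\end{equation}
Choose $\theta:=\min\{1,\mu\}/(4K')$.
Young's inequality turns \eqref{q:dE} and \eqref{q:EZ} into
\[
   \ddt{E}+\mu|Z|_1^2\le K\delta^2
   \qquad\text{and}\qquad
   \bigl|E-|Z|_0^2\bigr|\le\tfrac12|Z|_0^2+K\delta^2,
\]
and the second inequality holds for all $t\ge T$ by continuity.
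Since $\mu|Z|_1^2\ge3\nu|Z|_0^2$, it follows that
$\mathrm{d}E/\mathrm{d}t+2\nu E\le K\delta^2$.
As $E(T)\le K$, integration gives
\[
   |Z(t)|_0^2\le2E(t)+K\delta^2\le K\bigl(\delta^2+\ex^{-2\nu(t-T)}\bigr).\qedhere
\]
\end{proof}

%======================================================================
\section{Leading-Order Estimates}\label{s:o1}

We first apply Lemma~\ref{t:stab} to geostrophic balance.
Here the forcing may depend on time and needs only finite smoothness, and
$\eps>0$ is arbitrary.

\begin{theorem}\label{t:o1}
Let $W_0\in H^1$, and let
$f\in L^\infty(\Real_+;H^2)\cap W^{1,\infty}(\Real_+;H)$ have norm
\[
   \|f\|_{\rm g}:=\esssup_{t>0}\bigl(|f(t)|_2+|\dy_tf(t)|_0\bigr).
\]
There is a continuous increasing function $K_{\rm g}=K_{\rm g}(\|f\|_{\rm g})$
such that, with $T_3$ as in Theorem~0,
\begin{equation}\label{q:o1}
   |W^\eps(t)|_0\le K_{\rm g}\bigl(\min\{\eps,1\}+\ex^{-\nu(t-T_3)}\bigr)
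   \qquad\text{for }t\ge T_3.
\end{equation}
In particular, $|W^\eps(t)|_0\le2K_{\rm g}\min\{\eps,1\}\le2K_{\rm g}\sqrt\eps$
for $t\ge T_3+|\log\eps|/\nu$.
\end{theorem}

The bound of order $\sqrt\eps$ is Theorem~1 of \cite{tw10}.
The order $\eps$ cannot be improved.
To see this, let $\ell=2\pi/L_3$ and $f=(\cos\ell z,0,0)$.
Since $B$ vanishes on fields that depend on $z$ alone,
$W=(\eps^{-1}L+\mu\ell^2)^{-1}f$ is a steady solution.
It is fast, and its norm is $\eps\,|f|_0\,(1+\eps^2\mu^2\ell^4)^{-1/2}$.

\subsection{Proof of Theorem~\ref{t:o1}}

Let $t\ge T_3$, and let $K$ denote continuous increasing functions of
$\|f\|_{\rm g}$.
We have $|W|_3\le K$ by \eqref{q:H3}, which settles the case $\eps>1$.
For $\eps\le1$, put
\[
   Y:=\eps L^{-1}\Pe F(W^0)=\eps L^{-1}\Pe\bigl[f-B(W^0,W^0)\bigr]
   \qquad\text{and}\qquad Z:=W^\eps-Y.
\]
From \eqref{q:B2}, \eqref{q:Linv} and \eqref{q:split} we get $|Y|_2\le K\eps$
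and $|\dy_tW^0|_1\le K$.
Then \eqref{q:B0}, with $s=1$ and $s=3$, gives $|\dy_tY|_0\le K\eps$.
By \eqref{q:split}, $Z$ satisfies \eqref{q:dZ} with $\PP=\Pe$ and
\[
   r=\Pe\bigl[F(W^0+Y)-F(W^0)\bigr]-\dy_tY,
\]
so $|r|_0\le K\eps$ by \eqref{q:lip}.
Since $|Z|_2\le K$, condition \eqref{q:hyp} holds with $\delta=K\eps$.
Now \eqref{q:o1} follows from Lemma~\ref{t:stab} and
$|W^\eps|_0\le|Z|_0+K\eps$.
\qed

%======================================================================
\section{Higher-Order Estimates}\label{s:ho}

From now on $\dy_tf=0$.
Given $\kappa\ge1$, write $W=W^<+W^>$, where $W^<$ consists of the Fourier
modes with $|\kb|<\kappa$.
Let $W^{0<}=\Pzl W$ and $W^{\eps<}=\Pel W$ be the slow and fast parts of
$W^<$.
The projections $\Pzl$ and $\Pel$ have finite rank, are orthogonal in every
$H^s$, and commute with $L$.
Clearly
\begin{equation}\label{q:trunc}
   |W^<|_{s+1}\le\kappa\,|W^<|_s
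   \qquad\text{and}\qquad
   |W^>|_2\le\ex^{-\sigma\kappa}|\Delta W|_{G^\sigma}.
\end{equation}

For a smooth map $U:\Pzl H\to\Pel H$ with derivative $\FD U$, define
\begin{equation}\label{q:Phi}
   \Phi(U)(X):=\bigl(\Pel-\FD U(X)\,\Pzl\bigr)F\bigl(X+U(X)\bigr).
\end{equation}
The graph of $U$ is invariant under the Galerkin truncation of
\eqref{q:split} exactly when $\eps^{-1}LU=\Phi(U)$.
Our first statement says that this equation has a polynomial solution up to
an error that is exponentially small in the degree.

\begin{lemma}\label{t:sm}
Let $M\ge1$ and $|f|_0\le M$, and put $C:=M+\mu(\ex M+1)+c_0(\ex M+1)^2$.
Let $\kappa\ge1$ and the integer $n\ge1$ satisfy
\begin{equation}\label{q:small}
   4C\,\eps\,n\,\kappa^2\le1.
\end{equation}
Then there is a polynomial map $U^*:\Pzl H\to\Pel H$ of degree at most $n$
such that, for all $X,h\in\Pzl H$ with $|X|_2\le M$,
\begin{equation}\label{q:Ubd}
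   |U^*(X)|_0\le2C\eps,
   \qquad
   |\FD U^*(X)h|_0\le2C\eps\,|h|_2,
\end{equation}
and the remainder $\Rm^*:=\eps^{-1}LU^*-\Phi(U^*)$ satisfies
\begin{equation}\label{q:Rbd}
   |\Rm^*(X)|_0\le2C\,\ex^{-n}.
\end{equation}
\end{lemma}

\medskip\noindent{\bf Remarks.}

\rmk
The map $U^*$ is the limit of the iteration
$U\mapsto\eps L^{-1}\pi_n\Phi(U)$ started at $U=0$, where $\pi_n$ deletes the
terms of degree greater than $n$.
Without $\pi_n$, this is the iteration of \cite{tw10}, which has to be
stopped after finitely many steps.

\rmk
Since $\Rm^*$ has only low modes, it is also bounded by
$2C\kappa^s\ex^{-n}$ in $H^s$.

\bigskip
Together, Lemmas \ref{t:stab} and~\ref{t:sm} give the main result.

\begin{theorem}\label{t:ho}
Let $\sigma>0$, $\gb f\in G^\sigma$ and $\dy_tf=0$.
There exist $a\in(0,1]$ and $K_*$, depending only on $|\gb f|_{G^\sigma}$,
$\sigma$, $\mu$ and $\Dom$, with the following property.
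Whenever $\kappa\ge1$ and $\eps\kappa^3\le a$, there is a polynomial map
$U^*:\Pzl H\to\Pel H$ such that, for every $W_0\in H^1$ and with $T_\sigma$
as in Theorem~0,
\begin{equation}\label{q:ho}
   |W^\eps(t)-U^*(W^{0<}(t))|_0
   \le K_*\bigl(\ex^{-\sigma\kappa}+\ex^{-\nu(t-T_\sigma)}\bigr)
   \qquad\text{for }t\ge T_\sigma.
\end{equation}
In particular, for $\eps\le\eps_*:=a^4$ the choice $\kappa=\eps^{-1/4}$ gives
\begin{equation}\label{q:ho4}
   |W^\eps(t)-U^*(W^{0<}(t))|_0\le2K_*\exp(-\sigma/\eps^{1/4})
\end{equation}
for all $t\ge T_*:=T_\sigma+\sigma/(\nu\eps^{1/4})$.
\end{theorem}

\noindent
The map $U^*$ is that of Lemma~\ref{t:sm} with $n=\lceil\sigma\kappa\rceil$.
It depends on $f$ and $\eps$, but not on the solution.
The constant $K_*$ is a continuous increasing function of
$|\gb f|_{G^\sigma}$ and $M_\sigma$.

\medskip\noindent{\bf Remarks.}

\rmk\label{r:time}
Estimate \eqref{q:ho4} is Theorem~2 of \cite{tw10}.
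The statement there does not list $\eps$ among the arguments of $T_*$,
although its proof takes $t$ large in terms of $\eps$.
This dependence cannot be removed, whatever the function $U^*$.
Indeed, for $f=0$ and $\ell=2\pi/L_3$, the two inertial oscillations
\[
   W=\pm\,\ex^{-\mu\ell^2t}\cos(\ell z)\,\bigl(\cos(t/\eps),\,-\sin(t/\eps),\,0\bigr)
\]
solve \eqref{q:dW} and have $W^0=0$.
At each time, one of them is at distance at least $\ex^{-\mu\ell^2t}|W_0|_0$
from $U^*(0)$.
So \eqref{q:ho4} requires a waiting time of order $\eps^{-1/4}$, which is the
order of our $T_*$.

\rmk
For $\eps\le a$ one may take $\kappa=(a/\eps)^{1/3}$ in \eqref{q:ho}.
The eventual error is then $O(\exp(-\sigma a^{1/3}/\eps^{1/3}))$.
The exponent $1/3$ is the one found in \cite{matthies} for parabolic
equations with a single fast frequency.

\rmk
For an eventual error of the order in \eqref{q:ho4}, it is enough to know
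\eqref{q:gev} with some $\sigma'\in(0,\sigma]$ in place of $\sigma$.
One then takes $\kappa=(\sigma/\sigma')\,\eps^{-1/4}$, which is admissible
for small $\eps$.

\subsection{Proof of Lemma~\ref{t:sm}}

Let $R:=\ex M$.
A polynomial map $g$ on the real finite-dimensional space $\Pzl H$ can be
written uniquely as $g(X)=\sum_{m\ge0}g_m(X,\dots,X)$, where $g_m$ is
symmetric and $m$-linear.
For $s=0,2$, put
\[
   \|g\|_s:=\sum_{m\ge0}\|g_m\|_s,
   \qquad
   \|g_m\|_s:=\sup_{|X_1|_2,\dots,|X_m|_2\le R}|g_m(X_1,\dots,X_m)|_s.
\]
Symmetrising a multilinear map does not increase this supremum.
Thus, for polynomials $g$, $\hat g$ and $U$ with $\deg U\le n$,
\begin{equation}\label{q:alg}
   \|B(g,\hat g)\|_0\le c_0\|g\|_2\|\hat g\|_2
   \qquad\text{and}\qquad
   \|\FD U\,\Pzl g\|_0\le n\kappa^2\|U\|_0\|g\|_0.
\end{equation}
The first bound is \eqref{q:B0} applied term by term.
For the second, note that $\FD U\,\Pzl g$ is the sum of the terms
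$m\,U_m(\Pzl g_l(X,\dots,X),X,\dots,X)$ with $m\le n$.
By \eqref{q:trunc}, such a term has norm at most
$m\|U_m\|_0\,\kappa^2\|g_l\|_0/R$, and $R\ge1$.

Let $\mathcal{B}$ be the closed ball of polynomial maps $U:\Pzl H\to\Pel H$
with $\deg U\le n$ and $\|U\|_0\le2C\eps$.
For $U\in\mathcal{B}$, \eqref{q:trunc} and \eqref{q:small} give
\[
   \|U\|_2\le n\kappa^2\|U\|_0\le\tfrac12,
\]
so the polynomial $X+U(X)$ has $\|\cdot\|_2$-norm at most $R+1$.
Write $F_U(X):=F(X+U(X))$.
By the first bound in \eqref{q:alg} and the definition of $C$,
\[
   \|F_U\|_0\le C
   \qquad\text{and}\qquad
   \|F_U-F_{\hat U}\|_0\le C\|U-\hat U\|_2\le C\kappa^2\|U-\hat U\|_0
\]
for $U,\hat U\in\mathcal{B}$.
We have $\Phi(U)=(\Pel-\FD U\,\Pzl)F_U$ and
\[
   \Phi(U)-\Phi(\hat U)
   =(\Pel-\FD U\,\Pzl)(F_U-F_{\hat U})-\FD(U-\hat U)\,\Pzl F_{\hat U}.
\]
The second bound in \eqref{q:alg} therefore gives
\begin{equation}\label{q:Phibd}
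   \|\Phi(U)\|_0\le2C
   \qquad\text{and}\qquad
   \|\Phi(U)-\Phi(\hat U)\|_0\le3Cn\kappa^2\|U-\hat U\|_0.
\end{equation}

Neither $L^{-1}$ nor the truncation $\pi_n$ to degree $n$ increases
$\|\cdot\|_0$.
By \eqref{q:small} and \eqref{q:Phibd}, the map
$U\mapsto\eps L^{-1}\pi_n\Phi(U)$ sends $\mathcal{B}$ into itself and has
Lipschitz constant at most $3/4$.
Let $U^*$ be its fixed point.
Then
\[
   \Rm^*=-(1-\pi_n)\Phi(U^*)
\]
has norm at most $2C$ and contains only terms of degree greater than $n$.

Finally, if $|X|_2\le M=R/\ex$, then by multilinearity
\[
   |g_m(X,\dots,X)|_0\le\ex^{-m}\|g_m\|_0,
   \qquad
   |m\,g_m(h,X,\dots,X)|_0\le m\,\ex^{1-m}\|g_m\|_0\,|h|_2.
\]
Since $m\,\ex^{1-m}\le1$, summing over $m$ gives \eqref{q:Ubd} for $g=U^*$
and \eqref{q:Rbd} for $g=\Rm^*$.
\qed

\subsection{Proof of Theorem~\ref{t:ho}}

Put $M:=1+\lambda^{-1/2}|\gb f|_{G^\sigma}+M_\sigma$, so that $|f|_0\le M$.
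By \eqref{q:gev} and \eqref{q:trunc},
\begin{equation}\label{q:tail}
   |W|_2\le M
   \qquad\text{and}\qquad
   |W^>|_2\le M\ex^{-\sigma\kappa}
   \qquad\text{for }t\ge T_\sigma.
\end{equation}
Let $n:=\lceil\sigma\kappa\rceil\le(1+\sigma)\kappa$, and require that
$4C(1+\sigma)a\le1$.
Then $\eps\le1$ and \eqref{q:small} holds, so Lemma~\ref{t:sm} provides $U^*$.
With $U^*$, $\FD U^*$ and $\Rm^*$ evaluated at $W^{0<}(t)$, set
\[
   Z:=W^{\eps<}-U^*
   \qquad\text{and}\qquad
   V:=W^{0<}+U^*,
   \qquad\text{so that}\quad W=V+Z+W^>.
\]
By \eqref{q:trunc} and \eqref{q:Ubd}, $|U^*|_2\le2C\eps\kappa^2\le1$.
Hence $|Z|_2$ and $|V|_2$ are at most $2M$, and
\begin{equation}\label{q:Ybd}
   |W^\eps-Z|_2\le|U^*|_2+|W^>|_2\le K\bigl(\eps\kappa^2+\ex^{-\sigma\kappa}\bigr).
\end{equation}

By \eqref{q:split}, the chain rule and the definition of $\Rm^*$,
\[\begin{aligned}
   \dy_tZ+\eps^{-1}LZ
   &=(\Pel-\FD U^*\,\Pzl)F(W)-\eps^{-1}LU^*\\
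   &=(\Pel-\FD U^*\,\Pzl)\bigl[F(W)-F(V)\bigr]-\Rm^*.
\end{aligned}\]
This is \eqref{q:dZ} with $\PP=\Pel$ and
\[
   r=\Pel\bigl[F(V+W^>)-F(V)\bigr]-\FD U^*\,\Pzl\bigl[F(W)-F(V)\bigr]-\Rm^*.
\]
Using \eqref{q:lip}, \eqref{q:trunc}, \eqref{q:Ubd} and \eqref{q:Rbd}, we
bound the three terms in turn:
\[
   |r|_0\le K|W^>|_2+K\eps\kappa^2\bigl(|Z|_2+|W^>|_2\bigr)+2C\ex^{-\sigma\kappa}.
\]
Combining this with \eqref{q:tail}, \eqref{q:Ybd} and
$|Z|_2\le\min\{2M,\kappa|Z|_1\}$, we obtain
\[
   \bigl(\eps+|W^\eps-Z|_2\bigr)|Z|_2+|r|_0
   \le K''\bigl(\eps\kappa^3|Z|_1+\ex^{-\sigma\kappa}\bigr)
\]
with $K''=K''(M)$.
Our second and last requirement on $a$ is that $K''a\le\theta(2M)$.
Lemma~\ref{t:stab} then applies with the bound $2M$, with $T=T_\sigma$ and
with $\delta=K''\ex^{-\sigma\kappa}$.
Since $|W^\eps-U^*|_0\le|Z|_0+c\,|W^>|_2$, this proves \eqref{q:ho}.

For $\kappa=\eps^{-1/4}$, the condition $\eps\kappa^3\le a$ reads
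$\eps\le a^4$, and $\ex^{-\nu(t-T_\sigma)}\le\ex^{-\sigma\kappa}$ when
$t\ge T_*$.
This gives \eqref{q:ho4}.
\qed

%======================================================================
\end{document}
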